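# Rigorous superradiant solid and triple points of the two-dimensional Rydberg atom array in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a square Rydberg atom array coupled to one cavity mode by means of operator inequalities. The superradiant solid (SRS) phase of this system has so far been found from variational states, series expansions and simulations. We prove that it exists, with macroscopic photon number and crystalline long-range order, in the ground state and at low temperature. Let $\delta=\Delta+\mu$ be the effective detuning in units of the Rydberg interaction, and let $\bar\delta=\min(\delta,4-\delta)$. There is a number $\delta_*$, with $0.5<\delta_*<1.3$, such that for $0<\bar\delta<\delta_*$ the solid-1/2 phase is the ground state exactly up to $g_c^2=|\mu|\delta(4-\delta)/2$ and then turns continuously into the SRS phase. This line ends at a triple point at $\bar\delta=\delta_*$, near which the SRS region is bounded by a first-order transition. For $\bar\delta\ge1.3$ the solid melts discontinuously. The results also hold with counter-rotating terms.

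## I. INTRODUCTION

Rydberg atoms in optical tweezers combine strong repulsion with programmable geometry, and they form crystals of excitations [1]. An optical cavity adds a quantized light field shared by all atoms, which favors superradiance. Both ingredients have now been combined in one apparatus [2].

Their competition was predicted to produce a superradiant solid (SRS), in which the crystal coexists with a photon condensate [3]. An, Wang and Zhang [4] studied the square lattice by mean-field theory and quantum Monte Carlo (QMC) simulation. They found a broad SRS region, first-order melting and triple points. The same phases appear in the antiferromagnetic Dicke-Ising model, both in mean-field theory [5] and in QMC [6,7]. For the chain, the coexisting phase was not found in Ref. [8] but was confirmed numerically in Ref. [9].

On the analytic side, the instability line of the solid is known [5,10]. The closest work is that of Hörmann [11]. He obtained the exact quadratic and quartic Landau coefficients, found that a first-order transition pre-empts the point where the quartic one vanishes, and argued from Ising criticality that the crystal order disappears discontinuously. However, Landau coefficients give only local stability. A distant minimum could pre-empt the whole instability line, and this possibility has been examined by $1/d$ expansion and by numerics. No small parameter decides it, even at weak coupling, because all the competing energies then vanish together. Moreover, the reduction to an effective spin model fixes the energy density, which does not determine the structure factor of the array. To our knowledge, neither the existence of the SRS phase on the square lattice nor any part of its boundary has been proved.

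In this article, we close both gaps. A five-site operator inequality excludes every competing state on an explicit interval of detunings. A second inequality shows that all low-energy states have crystalline long-range order. Together with a correlated trial state, they prove the existence of the SRS phase, its exact boundary with the solid, the triple points, and a first-order line leaving each of them.

The paper is arranged as follows. Section II defines the model. Section III replaces the cavity by a classical field with a bounded error in the total energy. Section IV treats the stability of the solid, and Sec. V the long-range order. In Sec. VI we state and prove the phase diagram and compare it with the simulations. Section VII concludes.

## II. MODEL

We take the Hamiltonian of Ref. [4] on a periodic square lattice of $N=L^2$ sites, with $L$ even:

$$
H=\frac{g}{\sqrt N}\sum_i(b_i^\dagger a+a^\dagger b_i)+C_6\sum_{\langle ij\rangle}n_in_j-\Delta\sum_in_i-\mu N_t. \tag{1}
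$$

Here $a$ is the cavity mode, $b_i$ are hard-core bosons, $n_i=b_i^\dagger b_i$, $N_t=a^\dagger a+\sum_in_i$, and $\mu<0$. We set $C_6=1$ and define

$$
\omega=-\mu,\qquad \delta=\Delta+\mu,\qquad J=g^2/\omega,\qquad p=\delta/4,\qquad q=1-p .
$$

We consider $0<\delta<4$, where the two checkerboards are the ground states at $g=0$. After adding the constant $N\delta/2$ to $H$, the diagonal atomic part becomes

$$
U=\sum_{\langle ij\rangle}w_{ij},\qquad w_{ij}=p(1-n_i)(1-n_j)+q\,n_in_j\ \ge 0 . \tag{2}
$$

A bond is called *bad* if $n_i=n_j$.

The order parameters are the photon density and the structure factor at $\mathbf Q=(\pi,\pi)$:

$$
\rho_a=\frac{\langle a^\dagger a\rangle}{N},\qquad \mathcal S=\frac{S(\mathbf Q)}{N}=\frac{\langle M^2\rangle}{N^2},\qquad M=\sum_i(-1)^in_i .
$$

The system is in the *solid-1/2* phase if $\rho_a\to0$ and $\mathcal S\to1/4$ as $L\to\infty$. It is in the *SRS* phase if both have a positive lower limit. Ground-state statements apply to every sequence of ground states.

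## III. COHERENT-STATE REDUCTION

Let $\sigma_i^x=b_i+b_i^\dagger$ and $X=\sum_i\sigma^x_i$. For $h\ge0$, let $E_L(h)\le0$ be the ground-state energy of

$$
H_h=U-hX .
$$

By the usual comparison of boundary bonds, $E_L(h)/N$ converges uniformly to a function $e(h)$. This function is Lipschitz in $h$ and $\delta$, and $-h\le e(h)\le0$. Define

$$
f(h)=h^2/J+e(h),
$$

and let $\Omega$ be the set of its minimizers.

It is well known that $\min f$ is the exact energy density [11–13]. We need the finer coherent-state statement below, which follows the method of Refs. [12,14].

For a state $\varrho$ of atoms and cavity, write $\langle\alpha|\varrho|\alpha\rangle=\pi Q(\alpha)\varrho_\alpha$. Here $Q$ is a probability density and $\varrho_\alpha$ is a normalized atomic state. Put $h=g|\alpha|/\sqrt N$. We absorb the phase of $\alpha$ into $\varrho_\alpha$ by a rotation $e^{i\theta\sum_i n_i}$, which leaves $M$ unchanged. Averages over $Q$ are denoted by $\mathbb E$.

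**Lemma 1.** *In a ground state of $H$,*

$$
\mathbb E\,\langle H_h-E_L(h)\rangle_{\varrho_\alpha}\le\omega . \tag{3}
$$

*As $L\to\infty$, $h$ concentrates on $\Omega$, and all limit points of $g^2\rho_a$ lie between $(\min\Omega)^2$ and $(\max\Omega)^2$.*

*In the Gibbs state at fixed $T>0$, the relative entropy with respect to the Gibbs state $\varrho_{h,T}$ of $H_h$ obeys*

$$
\mathbb E\,S(\varrho_\alpha\|\varrho_{h,T})=O(\ln N), \tag{4}
$$

*and $h$ concentrates on the set $\{f\le\min f+T\ln2\}$.*

*Proof.* The coherent-state upper symbols of $a$ and $a^\dagger a$ are $\alpha$ and $|\alpha|^2-1$. Therefore

$$
\langle H\rangle=\mathbb E\left[Nh^2/J+\langle H_h\rangle_{\varrho_\alpha}\right]-\omega,\qquad g^2\rho_a=\mathbb E\,h^2-g^2/N .
$$

Let $\Phi(h)=Nh^2/J+E_L(h)$. A coherent state times a ground state of $H_h$ gives $\langle H\rangle\le\min\Phi$. Hence

$$
\mathbb E\left[\Phi(h)-\min\Phi+\langle H_h-E_L\rangle_{\varrho_\alpha}\right]\le\omega .
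$$

Both contributions are nonnegative, which proves Eq. (3). Concentration follows because $\Phi/N\to f$ uniformly. For $h\ge2J$ we have $\Phi-\min\Phi\ge Nh^2/2J$, so large fields do not contribute to $\mathbb E\,h^2$.

For $T>0$, replace $E_L$ in $\Phi$ by the free energy of $H_h$, which lies in $[E_L-NT\ln2,\,E_L]$. Concavity of $-x\ln x$ gives the Berezin-Lieb bound

$$
S(\varrho)\le\mathbb E\,S(\varrho_\alpha)-\mathbb E\ln(\pi Q)\le \mathbb E\,S(\varrho_\alpha)+1+\ln\mathbb E|\alpha|^2 .
$$

The second step uses that a Gaussian has the largest entropy at given variance. The Gibbs variational principle now gives

$$
\mathbb E\left[\Phi(h)-\min\Phi+T\,S(\varrho_\alpha\|\varrho_{h,T})\right]\le\omega+T\left(1+\ln\mathbb E|\alpha|^2\right).
$$

The left side is at least $\omega\,\mathbb E|\alpha|^2/2-O(N)$, so $\mathbb E|\alpha|^2=O(N)$. The right side is then $O(\ln N)$, and the remaining claims follow. ∎

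## IV. STABILITY OF THE SOLID

Define

$$
J_c=\frac{\delta(4-\delta)}2=8pq,\qquad W(h)=e(h)+\frac{h^2}{J_c},\qquad \lambda=\frac1{J_c}-\frac1J .
$$

Then

$$
f(h)=W(h)-\lambda h^2 . \tag{5}
$$

The solid survives up to $J=J_c$ only if $W\ge0$ for *all* $h$. Particle-hole exchange leaves $W$ invariant under $\delta\to4-\delta$, so it suffices to consider $\delta\le2$.

### A. Small fields

The coefficients in the next lemma are known [11]. We need a controlled remainder, which we obtain by local block diagonalization as in Ref. [15].

**Lemma 2.** *Uniformly for $\delta$ in compact subsets of $(0,4)$,*

$$
W(h)=e_4h^4+O(h^5),\qquad e_4=\frac{24-13J_c}{6J_c^3}. \tag{6}
$$

*In particular, $e_4>0$ for $\delta\le1.3$.*

*Proof.* Call $Y=\sum_xY_x$ a *local sum* if the $Y_x$ are all the translates of one operator supported in a fixed box. Commutators of local sums are local sums, and their norms are $O(N)$.

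Let $Y$ be Hermitian. Enlarge the box of $Y_x$ by one layer, and let $P_x$ project on the two checkerboard patterns in the enlarged box. The operator $(1-P_x)Y_xP_x$ is a combination of matrix units $|\sigma\rangle\langle\nu|$, where $\nu$ is a checkerboard and $\sigma\ne\nu$ agrees with $\nu$ on the outer layer. Each of them is an eigenoperator of $[U,\cdot\,]$ with eigenvalue at least $\min(p,q)$. Dividing by these eigenvalues and subtracting the adjoint gives an anti-Hermitian local sum $G$ with

$$
Y+[G,U]=\sum_x\left[P_xY_xP_x+(1-P_x)Y_x(1-P_x)\right].
$$

Let $y$ be the mean of the two checkerboard expectation values of $Y_x$. Average two neighboring terms on the right and subtract $y$. The result annihilates every state that is a checkerboard on the union of the two boxes. It is therefore bounded above and below by a constant times the bad-bond energy in that union. Thus

$$
Y+[G,U]=Ny+R,\qquad \pm R\le CU .
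$$

Applying this successively at orders $h,\dots,h^4$, with $G=\sum_{k=1}^4h^kG_k$, gives

$$
e^GH_he^{-G}=U+\sum_{k=1}^4h^k(Ny_k+R_k)+O(Nh^5).
$$

The remainder is bounded in norm by Taylor's theorem. For small $h$, the operator $U+\sum_kh^kR_k$ is nonnegative and annihilates the checkerboards. Hence $e(h)=\sum_ky_kh^k+O(h^5)$.

The $y_k$ are the Rayleigh-Schrödinger coefficients, because $e^{-G}$ applied to a checkerboard solves the eigenvalue equation through fourth order. Odd orders vanish. A single flip costs $\delta$ or $4-\delta$, and flipping two neighbors costs $3$ instead of $4$. Therefore $y_2=-1/J_c$ and

$$
y_4=\frac12\left[\frac1{\delta^3}+\frac1{(4-\delta)^3}\right]-2\left[\frac1\delta+\frac1{4-\delta}\right]^2\left(\frac13-\frac14\right)=e_4 .\qquad ∎
$$

### B. A lower bound for all fields

We use a cluster bound of Anderson's type [16]. The transverse field is shared among the clusters in such a way that the bound is exact at order $h^2$.

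**Lemma 3.** *If $0<\delta\le1/2$, then $W(h)>0$ for every $h>0$.*

*Proof.* Put $t=h/\delta$, $u=t^2$, $r=q/p\ge7$ and $\kappa=4+4/r$. For each site $j$, define the star operator

$$
K_j=\sum_{i\sim j}\left[\frac{w_{ij}}p-t(\sigma_i^x+\sigma_j^x)+\frac{\kappa u}4\right]. \tag{7}
$$

Each bond belongs to two stars, so

$$
H_h+\frac{Nh^2}{J_c}=\frac p2\sum_jK_j .
$$

It suffices to show that $K_j$ is positive definite.

By the Perron-Frobenius theorem, the lowest eigenvector of $K_j$ has strictly positive entries and is symmetric in the four neighbors. Let $A_k$ and $B_k$ be the normalized symmetric states with $k$ excited neighbors and an empty or excited center, respectively. In this basis:

- The diagonal entries are $4-k+\kappa u$ for $A_k$ and $rk+\kappa u$ for $B_k$.
- The squared off-diagonal entries are $16u$ for $A_kB_k$, and $(k+1)(4-k)u$ for $A_kA_{k+1}$ and $B_kB_{k+1}$.

We split off nine $2\times2$ blocks. Each contains one off-diagonal entry and a share of the two corresponding diagonal entries.

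| Pair | Squared entry | Share of first state | Share of second state |
|---|---|---|---|
| $A_4B_4$ | $16u$ | $4u/r$ | $4r$ |
| $A_3A_4$ | $4u$ | $1$ | $4u$ |
| $B_3B_4$ | $4u$ | $1$ | $4u$ |
| $A_3B_3$ | $16u$ | $16u/(3r-1)$ | $3r-1$ |
| $A_2A_3$ | $6u$ | $8/5$ | $15u/4$ |
| $B_2B_3$ | $6u$ | $3/2$ | $4u$ |
| $A_2B_2$ | $16u$ | $16u/(r+1)$ | $r+1$ |
| $B_1B_2$ | $6u$ | $4u/3$ | $9/2$ |
| $A_1A_2$ | $6u$ | $3/4+3u$ | $2/5+5u/2$ |

In the first eight rows the product of the shares equals the squared entry. In the last row it is

$$
\tfrac3{10}+\tfrac{123}{40}u+\tfrac{15}2u^2\ \ge\ \left(\tfrac{123}{40}+3\right)u\ >\ 6u .
$$

All nine blocks are therefore positive semidefinite.

The shares do not exceed the available diagonal entries. This is immediate for $A_4$, $B_4$ and $B_3$. For $B_2$, $A_3$ and $A_2$ it requires, respectively,

$$
r+7\le2r,\qquad \frac{4(r+1)}{r(3r-1)}\le\frac14,\qquad \frac{4(3r-1)}{r(r+1)}\le\frac32 .
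$$

All three hold for $r\ge7$.

Apart from nonnegative diagonal terms, what remains is a matrix on $A_0,A_1,B_0,B_1$:

$$
K'=\begin{pmatrix}\hat A&-4t\,\mathbb 1\\-4t\,\mathbb 1&\hat B\end{pmatrix},
$$

$$
\hat A=\begin{pmatrix}4+\kappa u&-2t\\-2t&\frac94+(\kappa-3)u\end{pmatrix},\qquad
\hat B=\begin{pmatrix}\kappa u&-2t\\-2t&r+(\kappa-\frac43)u\end{pmatrix}.
$$

Its determinant is

$$
\det K'=\det\hat A\,\det\hat B-16u\,\mathrm{Tr}(\hat A\hat B)+256u^2=u^2(c_1+c_2u+c_3u^2),
$$

where, for $r\ge7$,

$$
\begin{aligned}
c_1&=20r-92-\frac{160}r+\frac{144}{r^2}>25,\\
c_2&=16r-\frac{368}3-\frac{176}r+\frac{896}{3r^2}+\frac{400}{r^3}>-36,\\
c_3&=\kappa^2(\kappa-3)\left(\kappa-\tfrac43\right)>42 .
\end{aligned}
$$

Since $36^2<4\cdot25\cdot42$, the determinant is positive for all $u>0$. The matrix $K'$ is positive definite for large $u$, and hence for all $u>0$ by continuity. The lowest eigenvector of $K_j$ has nonzero components on $A_0,A_1,B_0,B_1$, so its eigenvalue is strictly positive. ∎

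### C. A correlated trial state

**Lemma 4.** *If $1.3\le\delta\le2$, then $W(h)<0$ for some $h>0$.*

*Proof.* Put each atom of one sublattice in $(|0\rangle+|1\rangle)/\sqrt2$. Conditionally on having $k$ excited neighbors, put each atom of the other sublattice in

$$
\cos\frac{\theta_k}2|0\rangle+\sin\frac{\theta_k}2|1\rangle,\qquad \theta_k=\frac\pi2+(1-k)\varphi,\qquad \cos^2\frac\varphi2=\frac{49}{50},
$$

with $0<\varphi<\pi$. This state is normalized, and $k$ is binomially distributed.

The expectation of $\sigma^x$ is $\cos^4(\varphi/2)$ on the first sublattice and $\cos^4(\varphi/2)\cos\varphi$ on the second. Its mean is $m=\cos^6(\varphi/2)$, so $m^2=0.98^6>0.8858$. The probabilities of an empty and a doubly excited bond are exactly

$$
P_{00}=\tfrac14\left(1+\cos^3\tfrac\varphi2\sin\tfrac\varphi2\right)=0.2843,\qquad
P_{11}=\tfrac14\left(1-\cos^3\tfrac\varphi2\sin\tfrac{3\varphi}2\right)=0.149844 .
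$$

The variational principle gives $W(h)\le2(pP_{00}+qP_{11})-hm+h^2/8pq$. Minimizing over $h$,

$$
\min_hW\le2pq\left(\frac{P_{00}}q+\frac{P_{11}}p-m^2\right).
$$

The sum $P_{00}/q+P_{11}/p$ is convex in $p$. It is below $0.8823$ at $p=0.325$ and below $0.8683$ at $p=0.5$. The bound is therefore negative on the whole interval. ∎

## V. LONG-RANGE ORDER

The ground state of $H_h$ is known to be ordered at small $h$ [17]. The states $\varrho_\alpha$ are not its ground states, however, so we need a bound valid for arbitrary states. We use the Peierls and chessboard method [18,19] in an operator-norm form.

**Lemma 5.** *Let $\eta>0$, and let $\delta$ range over a compact subset of $(0,4)$. There are $\beta_0,h_0>0$, independent of $L$, such that for $h\le h_0$ every atomic state $\varrho$ satisfies*

$$
\frac12-\frac{\langle|M|\rangle_\varrho}N\le\eta+\frac{\beta_0}L\langle H_h-E_L\rangle_\varrho . \tag{8}
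$$

*For $0<T\le1/\beta_0$, the last term may be replaced by $S(\varrho\|\varrho_{h,T})/L$.*

*Proof.* Let $\mathcal T=e^{-\beta_0(H_h-E_L)}$. Call a plaquette *bad* if it carries one of the 14 non-checkerboard patterns.

*Step 1: periodic bad configurations.* Repeated reflection of a bad pattern through lines of sites gives a period-two configuration $\sigma$. Every plaquette of $\sigma$ has at least two bad bonds, so $U(\sigma)\ge N\min(p,q)$.

One flip changes $U$ by at most $4$. Hence $U(\sigma')\ge U(\sigma)-4d(\sigma,\sigma')$, where $d$ is the Hamming distance. The off-diagonal entries of $H_h$ are nonpositive, so replacing $U$ by this lower bound increases every entry of $e^{-\beta_0H_h}$. The resulting operator factorizes over sites. Using also $E_L\le0$, we obtain

$$
\langle\sigma|\mathcal T|\sigma\rangle\le\epsilon^N,\qquad \epsilon=e^{-\beta_0\min(p,q)}\langle0|e^{\beta_0(4n+h\sigma^x)}|0\rangle . \tag{9}
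$$

The single-site factor tends to one as $h\to0$. We can thus make $\epsilon$ arbitrarily small by choosing first $\beta_0$ large and then $h_0$ small.

*Step 2: chessboard estimate.* The Feynman-Kac measure of $H_h$ has independent periodic world lines as its reference measure, with a symmetric nearest-neighbor interaction. It is therefore reflection positive through lines of sites. For such a measure and events $\mathcal A_x$ on distinct plaquettes, the chessboard estimate [19] states that

$$
\Pr\Big(\bigcap_x\mathcal A_x\Big)\le\prod_x\Pr(\mathcal A_x\text{ reflected to all plaquettes})^{1/N}.
$$

Let $P$ project on prescribed bad patterns on a set $\Gamma$ of plaquettes. Apply the estimate at inverse temperature $k\beta_0$, to the events that these patterns occur at all $k$ times $0,\beta_0,\dots,(k-1)\beta_0$. Since $\mathrm{Tr}\,\mathcal T^k\ge1$, Eq. (9) gives

$$
\mathrm{Tr}(\mathcal TP)^k\le\epsilon^{k|\Gamma|}\,\mathrm{Tr}\,\mathcal T^k .
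$$

Take the $k$th root, let $k\to\infty$, and sum over patterns. The projector $\Pi_\Gamma$ on "all plaquettes of $\Gamma$ are bad" then obeys

$$
\|\mathcal T^{1/2}\Pi_\Gamma\mathcal T^{1/2}\|\le(14\epsilon)^{|\Gamma|}. \tag{10}
$$

*Step 3: an operator inequality.* Split the bad plaquettes of a configuration into components $\gamma$, connected through shared bonds. Define the diagonal operator

$$
D=\sum_\gamma|\gamma|\min(|\gamma|/L,1).
$$

Write $e^D=\prod_\gamma(1+v_\gamma)$, where $0\le v_\gamma\le|\gamma|^2e^{|\gamma|}/L$ depends only on $|\gamma|$. Expanding the product gives

$$
e^D\le\sum_{\mathcal F}\Big(\prod_{\gamma\in\mathcal F}v_\gamma\Big)\Pi_{\cup\mathcal F},
$$

where $\mathcal F$ runs over all families of disjoint connected sets of plaquettes. There are at most $16^nN$ connected sets of size $n$. By Eq. (10),

$$
\ln\|\mathcal T^{1/2}e^D\mathcal T^{1/2}\|\le L\sum_{n\ge1}n^2(224\,\mathrm e\,\epsilon)^n\le L\eta
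$$

for small enough $\epsilon$. Thus $e^D\le e^{L\eta}\mathcal T^{-1}$. Operator monotonicity of the logarithm yields

$$
D\le L\eta+\beta_0(H_h-E_L). \tag{11}
$$

For $T\le1/\beta_0$ we have $\langle\sigma|\varrho_{h,T}|\sigma\rangle\le\langle\sigma|\mathcal T|\sigma\rangle$. The chessboard estimate at a single time gives $\mathrm{Tr}\,\varrho_{h,T}\Pi_\Gamma\le(14\epsilon)^{|\Gamma|}$, and the same expansion gives $\ln\mathrm{Tr}\,\varrho_{h,T}e^D\le L\eta$. The entropy inequality $\langle D\rangle_\varrho\le S(\varrho\|\varrho_{h,T})+\ln\mathrm{Tr}\,\varrho_{h,T}e^D$ then takes the place of Eq. (11).

*Step 4: geometry.* Put $s_i=(-1)^i(2n_i-1)$. The bad bonds are the domain walls of $s$, and $N/2-|M|$ is the number of sites with the minority sign. We claim that

$$
N/2-|M|\le LD . \tag{12}
$$

If some $|\gamma|\ge L$, then $LD\ge N$ and the claim holds. Otherwise each component lies in a planar rectangle with sides at most $|\gamma|$. Its walls form closed dual curves, which bound a set of at most $|\gamma|^2$ sites. Flipping $s$ on each of these sets removes all walls and leaves a constant configuration. The minority count is thus at most $\sum_\gamma|\gamma|^2=LD$.

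Equations (11) and (12) prove the lemma. ∎

Combining Lemmas 1 and 5 with $\langle M^2\rangle\ge\langle|M|\rangle^2$ gives, for $\eta<1/2$,

$$
\Omega\subset[0,h_0)\quad\Longrightarrow\quad\liminf_{L\to\infty}\mathcal S\ge\left(\tfrac12-\eta\right)^2 . \tag{13}
$$

If $\Omega\subset(0,h_0)$, then $\liminf\rho_a>0$ as well, and the ground state is an SRS. The same holds for the Gibbs state at small $T$. In that case $\{f\le\min f+T\ln2\}$ is a compact subset of $(0,h_0)$, and the error from Eq. (4) is $O(\ln N)/L\to0$.

## VI. QUANTUM PHASE DIAGRAM

**Theorem.** *Let $\mu<0$, $0<\delta<4$, $\bar\delta=\min(\delta,4-\delta)$, and*

$$
g_c^2=\tfrac12|\mu|\,\delta(4-\delta). \tag{14}
$$

*There is a number $\delta_*$, with $0.5<\delta_*<1.3$, for which the following hold.*

**(a) Superradiant solid.** *If $\bar\delta<\delta_*$, the ground state is the solid-1/2 phase for all $g\le g_c$, and it is an SRS on a nonempty interval $g_c<g<g_1$. At each $g$ in this interval, the Gibbs state is also an SRS at sufficiently low temperature. In the ground state, taking $L\to\infty$ and then $g\downarrow g_c$, we have $\mathcal S\to1/4$ and*

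$$
\rho_a=\frac{|\mu|}{2e_4g_c^2}\left(\frac1{g_c^2}-\frac1{g^2}\right)[1+o(1)] . \tag{15}
$$

**(b) Triple point.** *For $\bar\delta<\delta_*$ close to $\delta_*$, one can take $g_1$ to be a first-order transition at which both $\rho_a$ and $\mathcal S$ jump, with*

$$
0<g_1^2-g_c^2\le C|\mu|(\delta_*-\bar\delta).
$$

*The jumps of $g^2\rho_a$ and $\mathcal S$ stay bounded away from zero as $\bar\delta\uparrow\delta_*$.*

**(c) Discontinuous melting.** *If $\bar\delta\ge1.3$, the solid-1/2 phase ends at a coupling $g_s<g_c$, where $\rho_a$ jumps from zero to a positive value.*

*Proof.* By symmetry, take $\delta\le2$. Let

$$
\mathcal G=\{\delta:\ W(h)>0\text{ for all }h>0\},\qquad \delta_*=\inf\big((0,2]\setminus\mathcal G\big).
$$

The set $\mathcal G$ is relatively open in $(0,1.3]$. Indeed, Lemma 2 controls small $h$, the bound $W\ge h^2/J_c-h$ controls large $h$, and continuity controls the compact range between them. Lemma 3 then gives $\delta_*>0.5$. Lemma 4 and continuity give $\delta_*<1.3$. At $\delta_*$ we have $W\ge0$, and $W(h_*)=0$ for some $h_*>0$.

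We also use that minimizers increase with the coupling. Adding the two minimality conditions for Eq. (5) shows that $\lambda<\lambda'$ implies $\max\Omega(\lambda)\le\min\Omega(\lambda')$.

*(a)* For $\delta<\delta_*$ and $\lambda\le0$, Eq. (5) gives $\Omega=\{0\}$. Lemma 1 gives $\rho_a\to0$. Equation (13), with arbitrarily small $\eta$, gives $\mathcal S\to1/4$.

For $\lambda>0$, Lemma 2 shows that $f$ takes negative values, so $0\notin\Omega$. Since $W$ has no positive zero, $\max\Omega\to0$ as $\lambda\downarrow0$. Hence $\Omega\subset(0,h_0)$ for small $\lambda>0$, and Sec. V gives the SRS phase and the limit of $\mathcal S$. Minimizing $e_4h^4-\lambda h^2+O(h^5)$ gives $h^2=(\lambda/2e_4)[1+o(1)]$, which is Eq. (15).

*(b)* Choose $c,h_0>0$ so that, for $0.5\le\delta\le1.3$ and $h\le h_0$, we have $W\ge ch^4$ and Lemma 5 holds with $\eta=1/4$. Then $h_*>h_0$. On $[0,h_0]$ we have $f\ge-\lambda^2/4c$, and any minimizer there satisfies $h^2\le\lambda/c$.

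For $\delta<\delta_*$, put $\xi=W(h_*)$. Lipschitz continuity in $\delta$ gives $0<\xi\le C'(\delta_*-\delta)$. At $\lambda=2\xi/h_*^2$,

$$
f(h_*)=-\xi<-\frac{\xi^2}{ch_*^4}=-\frac{\lambda^2}{4c}
$$

once $\xi$ is small. All minimizers then exceed $h_0$.

By monotonicity and part (a), there is a threshold $\lambda_1\in(0,2\xi/h_*^2]$ such that

$$
\Omega\subset\big(0,\sqrt{\lambda/c}\,\big]\ \text{ for }0<\lambda<\lambda_1,\qquad \Omega\subset(h_0,\infty)\ \text{ for }\lambda>\lambda_1 .
$$

Let $g_1$ be the corresponding coupling. Since $\lambda_1\to0$ as $\delta\uparrow\delta_*$, the state below $g_1$ is an SRS with $g^2\rho_a\to0$ and $\mathcal S\to1/4$ in this limit. Above $g_1$ we have $\liminf g^2\rho_a\ge h_0^2$.

It remains to bound $\mathcal S$ above $g_1$. On $\Omega$ we have $e(h)\le-h^2/J$. Together with $U\ge0$ and Lemma 1, this gives $\langle X\rangle_{\varrho_\alpha}/N\ge h_0/J-o(1)$ with probability tending to one. After rotating one sublattice by $\pi$ about the $x$ axis, $M$ and $X/2$ are two components of the total spin. Hence $4M^2+X^2\le N(N+2)$, and

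$$
\limsup\mathcal S\le\tfrac14\left(1-h_0^2/J^2\right).
$$

*(c)* Let $1/J_s=\sup_{h>0}[-e(h)/h^2]$. The ratio tends to $1/J_c$ as $h\to0$ and to zero as $h\to\infty$. By Lemma 4 it exceeds $1/J_c$ somewhere. Thus $J_s<J_c$, and the supremum is attained at some $h_s>0$. For $J<J_s$ we have $\Omega=\{0\}$, while for $J>J_s$ monotonicity gives $\min\Omega\ge h_s$. Lemma 1 completes the proof. ∎

We now compare the theorem with the earlier phase diagrams.

**The boundary of the solid.** The principal QMC scan of Ref. [4] has $\Delta=3$ and $\mu=-2.5$, so $\delta=1/2$ and part (a) applies. In the thermodynamic limit the transition is exactly at

$$
g_c=\sqrt{35}/4\approx1.479,
$$

and $\rho_a\approx0.112\,(g-g_c)$ just above it. The strong-coupling line $\mu=-\Delta+g^2/2\Delta$ of Ref. [4] is the leading term of Eq. (14), and would give $1.732$ here. The scan at $\Delta=3$, $\mu=-1.2$ falls under part (c), which proves the discontinuity seen there.

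**The triple points.** In the $(\mu,g)$ plane, the two points of part (b) lie on the curve (14) at $\mu=\delta_*-\Delta$ and $\mu=4-\delta_*-\Delta$. Because $\mu<0$, the lower point occurs when $\Delta>\delta_*$, and the upper one when $\Delta>4-\delta_*$. In particular, an upper SRS region exists for every $\Delta\ge3.5$. This includes part of the range $\Delta<4$, where Ref. [4] found it hard to produce. Since $\delta_*<1.3$, the quartic coefficient is still positive at these points, so they are not tricritical. This proves, for the square lattice, the pre-emption found in Ref. [11].

**Counter-rotating terms.** Let the rotating and counter-rotating couplings be $g',g''\ge0$, with $g'+g''=g$. In Lemma 1 the field becomes $h=|g'\alpha+g''\bar\alpha|/\sqrt N$. Then $\omega|\alpha|^2\ge Nh^2/J$, with equality for real $\alpha$. The difference is one more nonnegative term in the inequalities of that proof, so its mean is $o(N)$ and all conclusions are unchanged. The theorem therefore covers the Dicke-Ising model of Ref. [6] and the anisotropic model of Ref. [7]. In the range of part (a), the anisotropy-dependent shift of the solid-SRS boundary reported in Ref. [7] must vanish as $N\to\infty$.

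## VII. CONCLUSION AND OUTLOOK

We have proved that the square Rydberg array in a cavity has a superradiant solid phase, in the ground state and at low temperature. Its boundary with the solid-1/2 phase is given exactly by Eq. (14) on two intervals of detuning, which include $0<\delta\le0.5$ and $3.5\le\delta<4$. Each of these two boundary lines ends at a triple point, where it meets a first-order line that bounds the SRS region.

Several questions remain. We prove that the structure factor drops across the first-order line, but not that it drops to zero, as the simulations indicate. The order of the outer SRS boundary far from the triple points, on which Refs. [6] and [11] disagree, is not decided here. Our constants give no useful estimate of the width of the SRS region, and we do not exclude further structure for $\delta_*<\bar\delta<1.3$. Larger clusters in Lemma 3 and better trial states in Lemma 4 could narrow this interval. Extending the bounds to the full van der Waals tail and to photon loss would bring them closer to experiment.
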